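\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\grad}{\operatorname{grad}}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}

\begin{document}

\title[Essential points are isolated zeros]{A short proof that essential
points of conformal vector fields are isolated zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Near a non-isolated zero, a conformal vector field on a Riemannian manifold
is Killing for some metric in the conformal class. We give a short,
self-contained proof of this theorem of Belgun, Moroianu and Ornea. Their
second order analysis of the field is replaced by a single identity, for the
derivative along the field of the logarithm of the distance to a zero. The
criterion of Beig and Capocci, which they quote, is proved directly in the
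form needed. We also recall why the components of the zero set are then
totally umbilical.
\end{abstract}

\maketitle

\section{Introduction}

By the work of D. Alekseevskii \cite{a} and J. Ferrand \cite{f}, a connected
Riemannian manifold whose conformal group leaves no metric of the conformal
class invariant must be conformally flat. Ch. Frances \cite{fr} obtained the
local counterpart of this fact for a single conformal vector field, which
need not be complete. For such a field the existence of an invariant metric
can be examined point by point. All objects below are smooth.

\begin{definition}[\cite{bmo}]
Let $\xi$ be a conformal vector field on a Riemannian manifold $(M,g)$. A
point of $M$ is {\em non-essential} if $\xi$ is Killing, on some neighborhood
of that point, for a metric conformal to $g$. All other points are
{\em essential}.
\end{definition}

The purpose of this note is to give a simpler proof of the following result
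of F. Belgun, A. Moroianu and L. Ornea \cite[Theorem 1.2]{bmo}.

\begin{theorem}\label{main}
On a Riemannian manifold of dimension $n\ge2$, every essential point of a
conformal vector field $\xi$ is an isolated zero of $\xi$.
\end{theorem}

Write $\Lie_\xi g=2\varphi g$ and let $x$ be a non-isolated zero. As in
\cite{bmo}, there are two steps: we rescale $g$ so that $\varphi$ and
$d\varphi$ vanish at $x$, and then so that $\varphi$ vanishes near $x$.

The first step is the main work of \cite{bmo}. There it takes a curvature
identity for the second derivatives of $\xi$, uniform Taylor estimates along
a sequence of geodesics, and two extractions of subsequences. We need none of
these. We keep the starting point of \cite{bmo}, the formula for the
derivative of the tangential component of $\xi$ along a geodesic, but we let
one end of the geodesic vary. The formula then says that, for every zero $y$,
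\[
\xi\bigl(\log d(y,\cdot)\bigr)
=\text{the mean value of $\varphi$ on the geodesic from $y$ to $\,\cdot\,$}.
\]
The left side is a function that can be added to $\varphi$ by rescaling $g$
away from $y$, and the right side stays smooth as $y\to x$. The first step
follows at once.

The second step is the criterion of R. Beig \cite{beig} and M.S. Capocci
\cite{cap}, used without proof in \cite{bmo}. We include a proof, whose ideas
are not new. The flow is linearized by conformal geodesics, as in
\cite[Section 4]{fr}, and the metric is recovered from a volume form, as for
instance in \cite[Section 2]{dfmpz}. In place of the normal Cartan connection
used in \cite{fr}, we use the ordinary differential equations of H. Friedrich
and B.G. Schmidt \cite{fs}, and check their conformal invariance in the text.
For $n\ge3$ the whole proof thus rests on elementary facts about geodesics
and differential equations, and on the formulas for a conformal change of
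metric.

In Section \ref{zeros} we deduce, as in \cite{bmo}, that the components of
the zero set are totally umbilical. This goes back to D.E. Blair \cite{bla}
for compact manifolds.

Theorem \ref{main} can also be read off from the normal forms of \cite{fr},
which depend on a dynamical study of the Cartan connection, or from
A. Derdzinski's description of the zero set in arbitrary signature \cite{d},
which again quotes the Beig--Capocci criterion. Both papers prove much more,
by considerably longer arguments. Results close to Theorem \ref{main} were
found independently by M. Lampe \cite{l}. For the contents of
\cite{beig,cap,l} we rely on the accounts in \cite{bmo,d}.

\section{Proof of the main theorem}

Let $\nabla$ be the Levi-Civita connection of $g$, and let $\varphi$ be
defined by $\Lie_\xi g=2\varphi g$. For every function $f$,
\begin{equation}\label{rescale}
\Lie_\xi(e^{-2f}g)=2\bigl(\varphi-\xi(f)\bigr)\,e^{-2f}g .
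\end{equation}

If $\xi_x\ne0$, then $\xi(f)=\varphi$ can be solved near $x$ by integration
along the flow lines, so $x$ is non-essential. If $n=2$, then $\xi$ is
holomorphic in isothermal coordinates. It therefore vanishes identically near
a non-isolated zero, and such a zero is non-essential. What remains of
Theorem \ref{main} is the case of a non-isolated zero in dimension $n\ge3$,
which is the combination of the next two statements.

\begin{proposition}[Beig, Capocci]\label{criterion}
If $n\ge3$ and $\xi$, $\varphi$ and $d\varphi$ all vanish at $x$, then $x$ is
non-essential.
\end{proposition}

\begin{proposition}\label{jet}
If $x$ is a non-isolated zero of $\xi$, then $g$ can be rescaled near $x$ so
that $\varphi$ and $d\varphi$ vanish at $x$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{jet}]
Write $j(h):=(h(x),dh_x)$ for the $1$-jet at $x$ of a function $h$, and put
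\[
J:=\{\,j(\xi(f))\ :\ f \text{ is a smooth function near } x\,\}.
\]
Since $\xi_x=0$, this is a linear subspace of $\{0\}\oplus T_x^*M$; in
particular it is closed. By \eqref{rescale} we have to show that
$j(\varphi)\in J$.

Let $U$ be a convex normal neighborhood of $x$. For $y,p\in U$, let
$\sigma=\sigma_{y,p}:[0,1]\to U$ be the geodesic from $y$ to $p$, let
$r_y(p)=|\dot\sigma|$ be its length, and set
\[
\Phi_y(p):=\int_0^1\varphi(\sigma_{y,p}(s))\,ds .
\]
This is a smooth function of $(y,p)$ on all of $U\times U$. We have
\[
\frac{d}{ds}\,g(\xi,\dot\sigma)=g(\nabla_{\dot\sigma}\xi,\dot\sigma)
=\varphi(\sigma(s))\,r_y(p)^2,
\]
and $\dot\sigma(1)=(r_y\grad r_y)_p$ for $p\neq y$ by the Gauss lemma. If
$\xi_y=0$, integration over $[0,1]$ gives $r_y\,\xi(r_y)=r_y^2\,\Phi_y$, that
is,
\begin{equation}\label{key}
\Phi_y=\xi(\log r_y)\qquad\text{on } U\setminus\{y\}.
\end{equation}
Hence $j(\Phi_y)\in J$ for every zero $y\in U\setminus\{x\}$. Letting $y$ tend
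to $x$ through such zeros, we get $j(\Phi_x)\in J$. But
$\Phi_x(\exp_xv)=\int_0^1\varphi(\exp_x sv)\,ds$, so
\[
j(\Phi_x)=\bigl(\varphi(x),\tfrac12d\varphi_x\bigr).
\]
Thus $\varphi(x)=0$, and $j(\varphi)=2j(\Phi_x)\in J$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{criterion}]
We construct a chart in which the flow of $\xi$ acts by rotations. For a
$1$-form $\alpha$, put
\[
S_\alpha(X,Y):=\alpha(X)Y+\alpha(Y)X-g(X,Y)\alpha^\sharp .
\]
This tensor is unchanged when $g$ is rescaled, and
$\beta\circ S_\alpha=\alpha\circ S_\beta$. Let
$P:=\frac1{n-2}\bigl(\mathrm{Ric}-\frac{\mathrm{scal}}{2(n-1)}\,g\bigr)$ be
the Schouten tensor. For $\hat g=e^{2u}g$ and $\theta=du$, the standard
formulas \cite[Theorem 1.159]{besse} give
\begin{equation}\label{change}
\hat\nabla=\nabla+S_\theta,\qquad
\hat P=P-\nabla\theta+\tfrac12\,\theta\circ S_\theta .
\end{equation}

Following \cite{fs}, consider the equations
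\begin{equation}\label{ode}
\nabla_{\dot\gamma}\dot\gamma+S_b(\dot\gamma,\dot\gamma)=0,\qquad
\nabla_{\dot\gamma}b=\bigl(P+\tfrac12\,b\circ S_b\bigr)(\dot\gamma,\cdot)
\end{equation}
for a curve $\gamma$ and a $1$-form $b$ along it. {\em If $(\gamma,b)$ is a
solution for $g$, then $(\gamma,\hat b)$, with $\hat b:=b-\theta$, is a
solution for $\hat g$.} Indeed, the first equation is preserved because
$\hat\nabla+S_{\hat b}=\nabla+S_b$. For the second, the expansion
$b\circ S_b=\hat b\circ S_{\hat b}+2\,\hat b\circ S_\theta+\theta\circ S_\theta$
and \eqref{change} yield
\[
\hat\nabla_{\dot\gamma}\hat b
=\bigl(P+\tfrac12\,b\circ S_b-\nabla\theta-\hat b\circ S_\theta\bigr)
(\dot\gamma,\cdot)
=\bigl(\hat P+\tfrac12\,\hat b\circ S_{\hat b}\bigr)(\dot\gamma,\cdot).
\]

For $v\in T_xM$, let $(\gamma_v,b_v)$ be the solution of \eqref{ode} with
initial data $(\gamma,\dot\gamma,b)=(x,v,0)$. It is constant for $v=0$, so
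$E(v):=\gamma_v(1)$ is defined and smooth for small $v$. The system is
invariant under linear changes of the parameter. Hence $E(sv)=\gamma_v(s)$
and $dE_0=\mathrm{id}$. Fix a neighborhood $U$ of $x$ on which the flow
$\psi_t$ of $\xi$ is defined for $|t|<\varepsilon$, and a ball
$B\subset T_xM$ centered at $0$ which $E$ maps diffeomorphically onto an open
subset of $U$.

On $U$ we have $\psi_t^*g=e^{2u_t}g$, with
$u_t=\int_0^t\varphi\circ\psi_\tau\,d\tau$. By hypothesis $\psi_t$ fixes $x$,
and both $u_t$ and $du_t$ vanish there. In particular $L_t:=(d\psi_t)_x$ is
orthogonal. For $v\in B$, the pair $(\gamma_v,b_v-du_t)$ solves \eqref{ode} on
$[0,1]$ for the metric $\psi_t^*g$, still with initial data $(x,v,0)$. Its
image under $\psi_t$ therefore solves \eqref{ode} for $g$, with initial data
$(x,L_tv,0)$. By uniqueness of solutions,
\[
\psi_t\circ E=E\circ L_t\qquad\text{on } B .
\]

It follows that $\psi_t$ preserves $E(B)$, together with the volume form
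$\mu$ that corresponds under $E$ to the Euclidean one. Let $\tilde g$ be the
unique metric on $E(B)$ which is conformal to $g$ and has volume form $\mu$.
The metric $\psi_t^*\tilde g$ has the same two properties, so
$\psi_t^*\tilde g=\tilde g$.
\end{proof}

Theorem \ref{main} is proved.

\medskip
\noindent{\bf Remark.} The identity \eqref{key} also holds for $y=x$, but
$\log r_x$ is singular at $x$. The only role of the other zeros is to move
this singularity away from $x$, and they cannot be dispensed with. Take
$\xi_p=\langle a,p\rangle p-\frac12|p|^2a$ on $\R^n$, with $a\ne0$; this is
the example of \cite[Section 2]{bmo} in a stereographic chart. Here
$\varphi(p)=\langle a,p\rangle$, and $\varphi=\xi(\log|p|^2)$ off the origin.
At the origin, however, $\xi$ vanishes to second order, so $J=0$ while
$j(\varphi)\ne0$. By \eqref{rescale} the origin is essential.

\section{The zero set}\label{zeros}

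For completeness we derive the application given in \cite[Theorem 3.1]{bmo},
by the argument used there.

\begin{theorem}\label{umb}
Let $\xi$ be a conformal vector field on a Riemannian manifold of dimension
$n\ge2$. Each connected component of the zero set of $\xi$ is either a point
or an embedded totally umbilical submanifold of even codimension.
\end{theorem}

Here {\em totally umbilical} means that the second fundamental form is
$g\otimes H$ for some normal vector field $H$. If $X,Y$ are tangent to a
submanifold, the normal part of $S_\theta(X,Y)$ is
$-g(X,Y)(\theta^\sharp)^\perp$. By \eqref{change}, the condition thus depends
only on the conformal class.

\begin{proof}[Proof of Theorem \ref{umb}]
An isolated zero is a component by itself. Near any other zero, Theorem
\ref{main} provides a metric $\tilde g$ conformal to $g$ for which $\xi$ is
Killing. By a theorem of S. Kobayashi \cite{kob}, the zero set of a Killing
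field is, near each of its points, a totally geodesic submanifold of even
codimension. Being totally geodesic for $\tilde g$, this submanifold is
totally umbilical for $g$. Its dimension is locally constant along the zero
set, hence constant on each component.
\end{proof}

\end{document}
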